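\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\Fg}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Gabor frames for analytic functions on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi\not\equiv0$ be a bounded window which vanishes on the negative half-line, is analytic on the positive one, and decays exponentially in a half-strip. We prove that
$$\gG(\phi;\alpha,\beta)=\{e^{2\pi i\beta mt}\phi(t-\alpha n)\}_{m,n\in\Z}$$
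is a frame for $L^2(\R)$ for almost all $\alpha,\beta>0$ with $\alpha\beta<1$. If $\phi$ has no positive zeros, it is a frame whenever $\alpha\beta<1$ is irrational. No positivity, monotonicity or algebraic structure is assumed. In particular, the theorem of Belov, Kulikov and Lyubarskii on irrational densities extends from rational functions with poles in a half-plane to Cauchy transforms of complex measures. The proof rests on an identity theorem for the Oseledets spaces of a recursion with infinite memory.
\end{abstract}
\maketitle

\section{Introduction and main results}

This article deals with windows that vanish on the negative half-line and are analytic on the positive one. On the Fourier side they include the Cauchy transforms
\begin{equation}\label{cauchy}
g(t)=\int\frac{d\mu(w)}{t-iw}
\end{equation}
of complex measures. Rational functions correspond to measures with finite support.

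Daubechies \cite{Daub} conjectured that a positive window with positive Fourier transform generates a frame on every rectangular lattice of density greater than one. Janssen \cite{Jans} disproved this. Belov, Kulikov and Lyubarskii \cite{BKL} then found that for rational windows the conclusion survives at \emph{irrational} densities, with positivity replaced by the absence of zeros. We show that this phenomenon does not depend on the window being rational. It is produced by the singularity at the end of the half-line.

\subsection{Gabor systems}
For $g\in L^2(\R)$ and $\alpha,\beta>0$ put
$$\gG(g;\alpha,\beta)=\{g_{m,n}\}_{m,n\in\Z},\qquad g_{m,n}(t)=e^{2\pi i\beta mt}g(t-\alpha n).$$
This system is a \emph{frame} if $\sum_{m,n}|\langle u,g_{m,n}\rangle|^2$ is comparable to $\|u\|^2$ for $u\in L^2(\R)$, which is possible only for $\alpha\beta\le1$. With $\hat g(\xi)=\int g(t)e^{-2\pi it\xi}dt$, the systems $\gG(g;\alpha,\beta)$ and $\gG(\hat g;\beta,\alpha)$ are frames simultaneously. See \cite{Gro} for these facts.

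\subsection{Frame set}
The \emph{frame set} $\Fg(g)$ consists of the pairs $(\alpha,\beta)$ that give a frame. The basic question is how much of the region
$$\Pi=\{(\alpha,\beta):\alpha,\beta>0,\ \alpha\beta<1\}$$
it covers. The answer can be intricate even for the indicator of an interval \cite{DS}. Two kinds of general results are known.

The first kind uses an order structure and gives all of $\Pi$. It covers totally positive functions \cite{GS,GRS,PGLST}, rational Herglotz functions \cite{BKL}, and stably decreasing functions on a half-line \cite{BK1}.

The second kind uses a finiteness property and gives the irrational densities. It covers rational functions under a non-vanishing condition \cite{BKL}, a large class of compactly supported windows \cite{BK2}, and polynomial multiples of the Gaussian \cite{Lem} (following \cite{FP}). The proofs rely, respectively, on a finite number of poles, on banded matrices, and on a differential relation of finite order.

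The windows considered below need have neither an order structure nor a finiteness property.

\subsection{One-sided analytic windows}
\begin{definition}
The class $\cA$ consists of the bounded functions $\phi\not\equiv0$ on $\R$ which vanish on $(-\infty,0]$, are real-analytic on $(0,\infty)$, and for some $b,\eta>0$ extend holomorphically to the half-strip $\{\Re t>1,\ |\Im t|<b\}$ with
$$|\phi(t)|\le Ce^{-\eta\Re t}.$$
\end{definition}
Apart from boundedness, nothing is required as $t\to0+$. After decreasing $b$, the half-strip may start at any positive point. Hence $\cA$ is invariant under dilations.

\subsection{Main results}

\begin{theorem}\label{irr}
Let $\phi\in\cA$, $(\alpha,\beta)\in\Pi$ and $\alpha\beta\notin\Q$. If $\phi(t)\ne0$ for $0<t<1/\beta$, then $\gG(\phi;\alpha,\beta)$ is a frame for $L^2(\R)$.
\end{theorem}

For instance, the theorem applies at all irrational densities to the restrictions to $t>0$ of
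$$e^{-(t-a)^2}\ \ (a\in\R),\qquad t^se^{-t^p}\ \ (s\ge0,\ p\ge1),\qquad \frac{2+\sin t}{1+t}\,e^{-t}.$$
If zeros are allowed, only a small set of lattices is lost.

\begin{theorem}\label{ae}
For every $\phi\in\cA$ the set $\Pi\setminus\Fg(\phi)$ has Lebesgue measure zero. More precisely, suppose that no two positive zeros of $\phi$ differ by $1/\beta$, which excludes at most countably many $\beta$. Then $(\alpha,\beta)\in\Fg(\phi)$ for all but countably many $\alpha\in(0,1/\beta)$.
\end{theorem}

On the Fourier side these results take the following form.

\begin{theorem}\label{ct}
Let $g\not\equiv0$ be given by \eqref{cauchy}, where $\mu$ is a finite complex measure on a set $\{w:\Re w\le-a,\ |\Im w|\le M|\Re w|\}$, $a>0$. Then $\Fg(g)$ contains almost every point of $\Pi$. If $\hat g(\xi)\ne0$ for $\xi>0$, it contains every $(\alpha,\beta)\in\Pi$ with $\alpha\beta\notin\Q$.
\end{theorem}

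By Cauchy's formula, this covers every nonzero function which is holomorphic outside a compact subset of the open lower half-plane and vanishes at infinity. The case of finitely many simple poles $iw_k$ with distinct $\Re w_k$, and $\hat g\ne0$ on $(0,\infty)$, is \cite[Theorem 1.3]{BKL}.

\subsection{The method}
We have to recover the coefficients of $f=\sum_kc_k\phi(\cdot-k)$ from its samples on $x+\alpha\Z$. The samples determine $c_k$ recursively. For rational windows the recursion has finite memory, and \cite{BKL} finds one finite matrix of full rank and spreads it by an irrational rotation. In our setting the memory is infinite and no such matrix is available.

We use Lyapunov exponents instead. The solutions of the homogeneous problem that could destroy stability form a finite-dimensional space. A priori this space depends only measurably on $x$. We prove that it nevertheless obeys an identity theorem, as an analytic family would. A sample just to the left of the integer $k$ does not involve $c_k$, while a sample just to the right of it does. Continuing the first equation analytically across $k$ and comparing it with the second gives $c_k=0$.

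Lemma \ref{fast} below is a form of the multiplicative ergodic theorem, and its proof follows the method of Raghunathan \cite{Rag} and Ruelle \cite{Rue}. The use of subharmonicity for quasi-periodic cocycles goes back to Herman \cite{Her}. A conflict between a discontinuity and analytic continuation is also exploited, for Schr\"odinger operators, in \cite{DK}.

\subsection{Concluding remarks}

\subsubsection*{The hypotheses}
Theorem \ref{irr} fails if we drop irrationality, or the condition on zeros, or if we replace analyticity by smoothness. In Theorem \ref{ae} exceptional values of $\beta$ do occur. See Proposition \ref{examples}.

\subsubsection*{Other lattices}
The class $\cA$ is invariant under multiplication by $e^{-i\pi st^2}$, $s\in\R$ (decrease $b$ and $\eta$). Therefore Theorem \ref{irr} also holds for the sheared lattices $\{(\alpha n,\beta m+s\alpha n):m,n\in\Z\}$, including hexagonal ones.

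\subsubsection*{What is not proved}
We do not decide the frame property on individual rational hyperbolas. Nor do we treat slower than exponential decay or two-sided windows. In particular, rational functions with poles in both half-planes, which are allowed in \cite[Theorem 1.2]{BKL}, are not covered.

\subsection{The structure of the paper}
Section \ref{crit} states a criterion in terms of finite matrices and derives Theorems \ref{irr}--\ref{ct} from it. Section \ref{dens} reduces the criterion to a uniqueness statement, which is proved in Section \ref{uniq}. Section \ref{met} contains the proof of the ergodic lemma. Counterexamples and sampling in shift-invariant spaces are the subject of Section \ref{other}.

We write $U\lesssim V$ if $U\le CV$ with a constant independent of the variables in question, and $U\asymp V$ if $U\lesssim V\lesssim U$. The singular values of a bounded Hilbert space operator $B$, defined by the min-max principle, are $s_1(B)\ge s_2(B)\ge\dots$. Its exterior powers satisfy $\|\wedge^qB\|=s_1(B)\cdots s_q(B)$.

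\section{Frame criterion}\label{crit}

\subsection{The sampling inequality and the main criterion}
The system $\gG(\phi;\alpha,\beta)$ is a frame if and only if $\gG(\phi(\cdot/\beta);\alpha\beta,1)$ is. From now on, $\beta=1$ and $0<\alpha<1$.

Let $\T=\R/\alpha\Z$, with normalized Lebesgue measure. We regard its points as the sets $X=x+\alpha\Z\subset\R$. For a bounded sequence $c=(c_k)_{k\in\Z}$ put
$$f_c(t)=\sum_{k\in\Z}c_k\phi(t-k).$$
Periodization and Parseval's identity give the standard formula (cf.\ \cite{Gro})
\begin{equation}\label{fiber}
\sum_{m,n}|\langle u,\phi_{m,n}\rangle|^2=\int_0^1\sum_{t\in x+\alpha\Z}|f_{c(x)}(t)|^2\,dx,\qquad c(x)_k=\overline{u(x-k)}.
\end{equation}
Since $\int_0^1\|c(x)\|_2^2\,dx=\|u\|^2$, the frame property follows from
\begin{equation}\label{samp}
\sum_{t\in X}|f_c(t)|^2\asymp\|c\|_2^2,\qquad c\in\ell^2(\Z),\quad X\in\T.
\end{equation}
The upper estimate always holds, because $\phi$ is bounded and decays exponentially.

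For $m\ge1$ consider the finite matrix
$$M_m(X)=\big(\phi(t-k)\big),\qquad t\in(X\setminus\Z)\cap(0,m),\quad 0\le k<m.$$

\begin{theorem}\label{main}
Let $\phi\in\cA$ and let $\alpha\in(0,1)$ be irrational. Suppose that for every $X\in\T$ there is $m\ge1$ such that $M_m(X)$ has rank $m$. Then \eqref{samp} holds, and $\gG(\phi;\alpha,1)$ is a frame.
\end{theorem}

We first deduce the main results from this criterion.

\subsection{Proof of Theorem \ref{irr}}
Every $X$ meets $(0,1)$, where $\phi\ne0$. Hence $M_1(X)$ has rank one. \qed

\subsection{Proof of Theorem \ref{ae}}
The positive zeros of $\phi$ form an at most countable set. We discard the following countably many $\alpha$: the rational numbers, the differences of two positive zeros, and those for which $t_0+\alpha n\in\Z$ for some positive zero $t_0$ and some $n\ge1$.

Suppose that $M_1(X)=0$. Then $X\cap(0,1)$ is a single point $t_0$, and $\phi(t_0)=0$. In particular $t_0+\alpha>1$. Let $m\ge1$ be the largest integer with $m(1-\alpha)<t_0$. The points $t_0+\alpha n$, $1\le n\le m+1$, lie in $(0,m+1)\setminus\Z$. Therefore
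$$D_{t_0,m}(\alpha)=\det\big(\phi(t_0+\alpha n-k)\big)_{1\le n\le m+1,\ 0\le k\le m}$$
is a maximal minor of $M_{m+1}(X)$.

Fix $t_0$ and $m$, and let $\alpha$ vary in $(1-t_0/m,1]$. The argument $t_0+\alpha n-k$ is negative for $k>n$ and positive for $k\le n$. Hence $D_{t_0,m}$ is real-analytic near this interval. At $\alpha=1$ the entries with $k\ge n$ vanish, so the matrix is triangular and
$$D_{t_0,m}(1)=\phi(t_0+1)^{m+1}.$$
This is nonzero by the assumption on $\beta$. Thus $D_{t_0,m}$ has at most countably many zeros. We discard them for all $t_0$ and $m$, and Theorem \ref{main} applies to the remaining $\alpha$.

In the original variables $(\alpha,\beta)$, the discarded pairs form a Borel set, since they are given by countably many analytic equations. For all but countably many $\beta$ its section is countable, so it has measure zero. \qed

\subsection{Proof of Theorem \ref{ct}}
The integral \eqref{cauchy} converges in $L^2(\R)$. We have $\hat g=0$ on $(-\infty,0)$ and
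$$\hat g(\xi)=-2\pi i\int e^{2\pi\xi w}\,d\mu(w),\qquad \xi>0.$$
If $2M|\Im\xi|\le\Re\xi$, then $|e^{2\pi\xi w}|\le e^{-\pi a\Re\xi}$ on the support of $\mu$. Hence $\hat g\in\cA$, and we apply Theorems \ref{irr} and \ref{ae} to $\gG(\hat g;\beta,\alpha)$. \qed

\section{Irrational densities}\label{dens}

In this section we prove Theorem \ref{main}, postponing the proofs of Lemma \ref{fast} and Proposition \ref{key}. The number $\alpha$ is irrational, so $X\mapsto X+L$ is an irrational rotation of $\T$ for every integer $L\ne0$.

\subsection{The recursion}
Fix $\nu\in(0,\eta)$. Let $H$ be the Hilbert space of sequences $v=(v_1,v_2,\dots)$ with the norm $\|v\|^2=\sum_ne^{-2\nu n}|v_n|^2$, and let $Sv=(v_2,v_3,\dots)$. For $t\in\R$ define a bounded functional on $H$ by
$$h(t)v=\sum_{n\ge1}v_n\phi(t+n).$$
Then
\begin{equation}\label{shift}
h(t-1)v=v_1\phi(t)+h(t)Sv.
\end{equation}
The \emph{state} of a sequence $c$ at time $k$ is $v^{(k)}=(c_{k-1},c_{k-2},\dots)$. Since $\phi$ vanishes on $(-\infty,0]$,
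$$f_c(k+t)=h(t)v^{(k)},\qquad t\le0.$$

The $H^*$-valued function $h$ is analytic on $\R\setminus\{-1,-2,\dots\}$. More precisely, if $t$ is at distance at least $a>0$ from the negative integers, then $z\mapsto h(t+z)$ extends to a bounded holomorphic function in a disc about $0$ whose radius depends only on $a$ and $\phi$. The crucial point is that $h$ is analytic across $t=0$.

Let $J$ be a half-open interval of length $\alpha$ whose closure lies in $(0,1)$, and let $\tau(X)$ be the point of $X\cap J$. For small real $z$ put
$$A(X,z)v=\Big(-\frac{h(\tau(X)+z)v}{\phi(\tau(X)+z)},\ v_1,\ v_2,\ \dots\Big),$$
$$B_L(X,z)=A(X+1,z)A(X+2,z)\cdots A(X+L,z).$$
For each $z$ these operators are defined for almost every $X$. Let
$$t_k=t_k(X)=\tau(X+k)-k\in X\cap(-k,-k+1),\qquad k\ge1.$$
By \eqref{shift},
\begin{equation}\label{rec}
v=B_L(X,z)u\quad\Longleftrightarrow\quad u=S^Lv\ \text{ and }\ h(t_k+z)v=0\ \text{ for }1\le k\le L.
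\end{equation}

\subsection{Lyapunov exponents}
We use Kingman's theorem \cite{Kin} in the following form. If $a_L$ are measurable functions on $\T$, $a_1^+$ is integrable, and $a_{L+N}(X)\le a_L(X)+a_N(X+L)$, then $a_L/L\to\inf_NN^{-1}\int a_N$ almost everywhere.

The operator $A(X,z)$ is a rank one perturbation of $e^{-\nu}$ times an isometry, and $\|Av\|\ge e^{-\nu}\|v\|$. The function $\log\|A(\cdot,z)\|$ is integrable, because $\phi$ has finitely many zeros, each of finite order, on compact subsets of $(0,1)$. Applying Kingman's theorem to $\log\|\wedge^qB_L\|$, we see that the limits
$$\lambda_i(z)=\lim_{L\to\infty}\frac1L\log s_i(B_L(X,z))\ge-\nu$$
exist for almost every $X$ and do not depend on $X$. They are measurable in $z$ and non-increasing in $i$. Since $\|\wedge^qA\|\le\|A\|e^{-(q-1)\nu}$, we have $\lambda_i(z)\to-\nu$ as $i\to\infty$.

Call $z$ \emph{regular} if $\lambda_i(z)\ne-\sigma$ for all $i$. Here $\sigma\in(0,\nu)$ is fixed so that almost every $z$ is regular, which excludes only countably many $\sigma$. Almost every $z$ is a point of approximate continuity of all the $\lambda_i$. Translating $J$ translates these functions, so we may assume that
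\begin{equation}\label{typ}
z=0\text{ is regular, and every }\lambda_i\text{ is approximately continuous at }0.
\end{equation}
Fix $\eps_0>0$ with $J+[-\eps_0,\eps_0]\subset(\eps_0,1-\eps_0)$. For $|z|\le\eps_0$ put
$$j(z)=\#\{i:\lambda_i(z)>-\sigma\}<\infty,$$
$$F(X,z)=\{v\in H:\ v_n=O(e^{\sigma n}),\ \ h(t_k+z)v=0\text{ for all }k\ge1\}.$$

\begin{lemma}\label{fast}
Let $z$ be regular and $j=j(z)$. For almost every $X$ the following statements hold, with $B_L=B_L(X,z)$.
\begin{enumerate}
\item $\dim F(X,z)=j$. The orthogonal projection $P$ onto $F(X,z)$ is the norm limit of orthogonal projections $P_L$, measurable in $X$, with $\|(I-P_L)B_L\|=s_{j+1}(B_L)$.
\item Let $j\ge1$ and $\gamma(z)=\lambda_j(z)-\lambda_{j+1}(z)$, and let $e(X,z)$ be a unit vector spanning $\wedge^jF(X,z)$. Then for every $\Omega\in(\wedge^jH)^*$
$$\|\Omega\circ\wedge^jB_L\|=\|\wedge^jB_L\|\Big(|\Omega\, e(X,z)|+O\big(e^{-(\gamma(z)-o(1))L}\big)\Big).$$
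\end{enumerate}
\end{lemma}

The space $F$ takes into account one sample in each unit interval. The key statement is that the remaining samples eliminate it.

\begin{proposition}\label{key}
For almost every $X$ the space
$$K(X)=\{v\in H:\ v_n=O(e^{\sigma n}),\ \ h(t)v=0\text{ for all }t\in X,\ t<0\}$$
is trivial.
\end{proposition}

\subsection{Proof of Theorem \ref{main}. Step 1}
For $c\in\ell^2(\Z)$, $X\in\T$ and an interval $I$, write $\Sigma I=\sum_{t\in X\cap I}|f_c(t)|$. For $0<t<m$ we have
$$f_c(t)=\sum_{k=0}^{m-1}c_k\phi(t-k)+h(t)v^{(0)}.$$
If $M_m(X)$ has rank $m$, this gives $|c_0|\lesssim\|v^{(0)}\|+\Sigma(0,m)$. The entries of $M_m(X)$ are values of $\phi$ at points of continuity, so the estimate holds uniformly in a neighborhood of $X$. By compactness of $\T$ and translation, there are $C_0\ge1$ and $m_0$ such that
\begin{equation}\label{growth}
\|v^{(k+1)}\|\le C_0\big(\|v^{(k)}\|+\Sigma(k,k+m_0)\big)
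\end{equation}
for all $c$, $X$ and $k$. Fix $\kappa\in(0,1/2)$ so small that
$$2\kappa\log C_0<(1-2\kappa)\sigma.$$

\subsection{Step 2}
We show that for most $X$ a long block of samples contracts the state.

Take $z=0$, $j=j(0)$, and a set $X$ disjoint from $\Z$ for which Lemma \ref{fast} and Proposition \ref{key} hold. The functionals $h(t)$, $t\in X$, $t<0$, have no common nonzero null vector in the finite-dimensional space $F(X,0)$. Hence the same is true for those with $-N<t<0$, for some $N=N(X)$. It follows that
$$\|v\|\le C\Big(\|(I-P)v\|+\sum_{t\in X\cap(-N,0)}|h(t)v|\Big),\qquad v\in H.$$
For large $L$ we may replace $P$ by $P_L$ and $C$ by $2C$.

By \eqref{rec}, the linear map $v\mapsto v-B_LS^Lv$ vanishes on the common kernel of $h(t_1),\dots,h(t_L)$, so it factors through these functionals. Therefore
$$\|(I-P_L)v\|\le s_{j+1}(B_L)\|S^Lv\|+C(X,L)\sum_{k=1}^L|h(t_k)v|.$$
Since $\lambda_{j+1}(0)<-\sigma$, for all large $L$ we obtain
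$$\|v\|\le\tfrac12e^{-\sigma L}\|S^Lv\|+C'(X,L)\sum_{t\in X\cap(-L,0)}|h(t)v|,\qquad v\in H.$$
The finitely many functionals in the sum depend continuously on $X$. So in a neighborhood of $X$ the same inequality holds with the right-hand side doubled.

For given $L$, the union of these neighborhoods is an open set, and its measure tends to $1$ as $L\to\infty$. Thus we can fix $L$, a constant $C_1$ and a finite union of closed arcs $U\subset\T$ of measure greater than $1-\kappa$ such that
\begin{equation}\label{contr}
\|v^{(k)}\|\le e^{-\sigma L}\|v^{(k-L)}\|+C_1\Sigma(k-L,k)\qquad\text{whenever }X-k\in U.
\end{equation}

\subsection{Step 3}
Orbits of an irrational rotation are equidistributed uniformly in the initial point. Hence there is $M$ such that, for every $Y\in\T$, at least $(1-2\kappa)M$ of the points $Y+iL$, $0\le i<M$, belong to $U$.

Split $[k-ML,k]$ into $M$ blocks of length $L$. We use \eqref{contr} on the blocks where it applies, and \eqref{growth} on the others. This gives
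$$\|v^{(k)}\|\le q\|v^{(k-ML)}\|+C_2\Sigma(k-ML,k+m_0),\qquad q=e^{ML(2\kappa\log C_0-(1-2\kappa)\sigma)}<1,$$
with $C_2$ independent of $c$, $X$ and $k$. Take $\ell^2$ norms with respect to $k$. Since $\sum_k\|v^{(k)}\|^2$ is a fixed multiple of $\|c\|_2^2$, we get
$$(1-q)\|c\|_2\lesssim\Big(\sum_{t\in X}|f_c(t)|^2\Big)^{1/2}.$$
This proves \eqref{samp}. \qed

\section{The identity theorem}\label{uniq}

In this section we prove Proposition \ref{key}. Put $j=j(0)$. Since $K(X)\subset F(X,0)$, we may assume that $j\ge1$.

\subsection{Step 1. Samples near the integers can be omitted}
For $0\le\eps\le\eps_0$ let
$$K_\eps(X)=\{v\in H:\ v_n=O(e^{\sigma n}),\ \ h(t)v=0\text{ for }t\in X,\ t<0,\ \dist(t,\Z)\ge\eps\}.$$
Thus $K_0=K$. Almost everywhere $K_\eps(X)$ is a subspace of the finite-dimensional space $F(X,0)$, cut out by countably many measurable functionals. So its dimension is finite and measurable.

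By \eqref{shift}, $S$ maps $K_\eps(X-1)$ into $K_\eps(X)$. Moreover, for $v\in K_\eps(X-1)$,
\begin{equation}\label{first}
v_1\phi(\tau(X))+h(\tau(X))Sv=0,
\end{equation}
so this map is injective for almost every $X$. Hence $\dim K_\eps(X-1)\le\dim K_\eps(X)$, and by ergodicity $\dim K_\eps(X)$ is almost everywhere constant.

If $X\cap\Z=\emptyset$, the spaces $K_\eps(X)$ decrease to $K(X)$ as $\eps\downarrow0$. We can therefore fix $\eps>0$ such that $K_\eps(X)=K(X)$ almost everywhere. Let $r$ be their common dimension, and suppose that $r\ge1$.

Put
$$R(X)=\{s\in X:\ s<0,\ \dist(s,\Z)\ge\eps/2\}.$$
For real $z$ with $|z|\le\eps/4$, the set $R(X)+z$ consists of negative points of $X+z$. It contains all such points at distance at least $\eps$ from $\Z$. Hence the right-hand side of
\begin{equation}\label{frozen}
K(X+z)=\{v\in F(X,z):\ h(s+z)v=0\text{ for all }s\in R(X)\}
\end{equation}
lies between $K(X+z)$ and $K_\eps(X+z)$. This proves \eqref{frozen} for almost every pair $(X,z)$. For fixed $X$, all the functionals $h(s+z)$, $s\in R(X)$, are holomorphic in $z$ in one and the same disc.

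\subsection{Step 2. An identity theorem for the spaces $F(X,z)$}
There is an absolute constant $c_*>0$ such that every subharmonic function $w\le0$ in the disc $|z|<4\rho$ satisfies
\begin{equation}\label{sub}
w(x)\le\frac{c_*}{\rho}\int_{-\rho}^{\rho}w(y)\,dy,\qquad -\rho<x<\rho.
\end{equation}
Indeed, let $\rho=1$. By the Riesz representation it suffices to consider the case where $-w$ is a positive harmonic function or a Green function $G(\cdot,\zeta)$. For harmonic functions and for $|\zeta|\ge2$ use Harnack's inequality. For $|\zeta|<2$, the function $G(\cdot,\zeta)$ is bounded below on $[-1,1]$ and its integral over $[-1,1]$ is bounded above, uniformly in $\zeta$.

\begin{lemma}\label{identity}
There are arbitrarily small $\rho>0$ and measurable sets $G\subset(-\rho,\rho)$ with $|(-\rho,\rho)\setminus G|<\rho/4$ such that every $z\in G$ is regular with $j(z)=j$, and the following holds for almost every $X$. Let $\Omega(z)$ be a bounded holomorphic function in $|z|<4\rho$ with values in $(\wedge^jH)^*$. If
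$$\Omega(z)e(X,z)=0$$
on a subset of $G$ of measure at least $\rho/4$, then this equality holds for almost every $z\in G$.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma(0)>0$ and $\delta=c_*\gamma/24$. We clear the denominators by setting
$$\widetilde B_L(X,z)=B_L(X,z)\prod_{k=1}^L\phi(\tau(X+k)+z).$$
This is a product of $L$ operators which are holomorphic in $z$ and uniformly bounded in a fixed disc about $0$. For real $z$ and almost every $X$, Birkhoff's theorem gives
$$\frac1L\log\|\wedge^j\widetilde B_L(X,z)\|\to\chi(z):=\sum_{i=1}^j\lambda_i(z)+\frac j\alpha\int_J\log|\phi(t+z)|\,dt.$$
The last integral is continuous in $z$.

By Kingman's theorem we can choose $N$ with
$$\frac1N\int_\T\log\|\wedge^j\widetilde B_N(X,0)\|\,dX<\chi(0)+\delta.$$
By monotone convergence, for all small $\rho$ this remains true when the norm is replaced by its supremum over $|z|\le4\rho$. The logarithms of these suprema form a subadditive sequence. So, again by Kingman's theorem, for almost every $X$
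\begin{equation}\label{upper}
\lim_{L\to\infty}\frac1L\log\sup_{|z|\le4\rho}\|\wedge^j\widetilde B_L(X,z)\|<\chi(0)+\delta.
\end{equation}

Let $G$ be the set of regular $z\in(-\rho,\rho)$ for which
$$j(z)=j,\qquad|\chi(z)-\chi(0)|<\delta,\qquad\gamma(z)>\gamma/2.$$
By \eqref{typ}, $|(-\rho,\rho)\setminus G|<\rho/4$ for all small $\rho$. By Fubini's theorem, almost every $X$ satisfies \eqref{upper} and is such that, for almost every $z\in G$, both Lemma \ref{fast} and the limit relation defining $\chi(z)$ hold. Fix such an $X$.

The functions
$$w_L(z)=\frac1L\log\|\Omega(z)\circ\wedge^j\widetilde B_L(X,z)\|-\chi(0)-2\delta$$
are subharmonic (or identically $-\infty$) in $|z|<4\rho$. By \eqref{upper} they are non-positive for large $L$. By Lemma \ref{fast}(2), for almost every $z\in G$,
\begin{align*}
\limsup_Lw_L(z)&\le-\gamma/2&&\text{if }\Omega(z)e(X,z)=0,\\
\lim_Lw_L(z)&>-3\delta&&\text{if }\Omega(z)e(X,z)\ne0.
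\end{align*}
Suppose that the first case occurs on a set of measure at least $\rho/4$. Then \eqref{sub} and Fatou's lemma give
$$\limsup_Lw_L(x)\le-c_*\gamma/8=-3\delta\qquad\text{for all }x\in(-\rho,\rho).$$
Hence the second case occurs only on a null set.
\end{proof}

\subsection{Step 3. Crossing the singularity}
Take $\rho$ and $G$ from Lemma \ref{identity}, with $\rho<\eps/4$. We choose $\rho$ so small that $h(s+z)$ is bounded and holomorphic in $|z|<4\rho$ for every $s\in R(X)$ and for every $s>-1/2$. Consider the set
$$Z=\{t>-1:\ h(t)\text{ vanishes on }K(t+\alpha\Z)\}.$$
By the definition of $K$, it contains $(-1,0)$. We claim that it contains almost every $t>-1$.

Let $t>-1/2$ and $X=t+\alpha\Z$. Consider the countable family of forms
\begin{equation}\label{forms}
\Omega(z)=h(t+z)\wedge h(s_1+z)\wedge\dots\wedge h(s_{j-r}+z)\wedge\ell_1\wedge\dots\wedge\ell_{r-1},
\end{equation}
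where $s_i\in R(X)$ and the $\ell_i$ are coordinate functionals on $H$. By \eqref{frozen}, for almost every pair $(t,z)$ with $z\in G$, the restrictions of the functionals $h(s+z)$, $s\in R(X)$, to the $j$-dimensional space $F(X,z)$ span a space of dimension $j-r$. Moreover, $t+z\in Z$ exactly when the restriction of $h(t+z)$ lies in this span. The coordinate functionals span the dual of $F(X,z)$, so
$$t+z\in Z\quad\Longleftrightarrow\quad\Omega(z)e(X,z)=0\ \text{ for all forms \eqref{forms}.}$$
Lemma \ref{identity} now yields, for almost every $t>-1/2$,
\begin{equation}\label{spread}
|\{z\in G:t+z\in Z\}|\ge\rho/4\quad\Longrightarrow\quad t+z\in Z\text{ for almost every }z\in G.
\end{equation}

Suppose that $Z$ contains almost all of $(-1,a)$ for some $a\ge0$. If $-1/2<t<a+\rho/2$, then $t+z\in Z$ for almost every $z\in(-\rho,-\rho/2)$. So the hypothesis of \eqref{spread} is satisfied. By Fubini's theorem there is $z_1\in G$ with $|z_1|<\rho/4$ such that $t+z_1\in Z$ for almost all these $t$. Hence $Z$ contains almost all of $(-1,a+\rho/4)$. Starting from $a=0$, we obtain the claim by induction.

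\subsection{End of the proof of Proposition \ref{key}}
For almost every $X$ we have $\tau(X)\in Z$ and $\phi(\tau(X))\ne0$. If $v\in K(X-1)$, then $Sv\in K(X)$, so $h(\tau(X))Sv=0$. Now \eqref{first} gives $v_1=0$.

Thus, for almost every $X$, all vectors in $K(X)$ have first coordinate zero. Since $S^n$ maps $K(X)$ into $K(X+n)$, all the other coordinates vanish as well. This contradicts $r\ge1$. \qed

\section{Proof of Lemma \ref{fast}}\label{met}

We suppress $z$ from the notation and work with almost every $X$. Recall that
$$B_{L+1}(X)=B_L(X)A(X+L+1),\qquad B_{L+1}(X-1)=A(X)B_L(X).$$
If $j=0$, put $P_L=0$. In this case only the argument of Step 2 is needed, and it gives $F(X)=\{0\}$. In Steps 1 and 3 we assume that $j\ge1$.

\subsection{Step 1. Convergence of the singular subspaces}
For large $L$ we have $s_j(B_L)>s_{j+1}(B_L)$. Let $P_L$ be the spectral projection of $B_LB_L^*$ corresponding to its $j$ largest eigenvalues. Then $\|(I-P_L)B_L\|=s_{j+1}(B_L)$.

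A unit vector in the range of $P_{L+1}$ has the form $B_{L+1}u$ with $\|u\|\le1/s_j(B_{L+1})$. Also $\log\|A(X+L)\|=o(L)$, by integrability. The two projections have the same finite rank, so
$$\|P_L-P_{L+1}\|=\|(I-P_L)P_{L+1}\|\le\frac{s_{j+1}(B_L)\|A(X+L+1)\|}{s_j(B_{L+1})}=e^{-(\gamma-o(1))L}.$$
Hence $P_L$ converges at this rate to an orthogonal projection $P$ of rank $j$. Let $F'(X)$ be its range, and let $e=e(X)$ be a unit vector spanning $\wedge^jF'(X)$.

We have $\|(I-\wedge^jP_L)\wedge^jB_L\|\le s_1\cdots s_{j-1}s_{j+1}$, where $s_i=s_i(B_L)$. Therefore there are functionals $\xi_L$ of norm one such that, in operator norm,
\begin{equation}\label{rankone}
\wedge^jB_L=\|\wedge^jB_L\|\Big(e\otimes\xi_L+O\big(e^{-(\gamma-o(1))L}\big)\Big).
\end{equation}
Both statements of the lemma will follow once we show that $F'(X)=F(X)$.

\subsection{Step 2. The inclusion $F\subset F'$}
If $v\in F(X)$, then $v=B_LS^Lv$ by \eqref{rec}, and $\|S^Lv\|=O(e^{\sigma L})$. Since $\lambda_{j+1}<-\sigma$,
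$$\|(I-P_L)v\|\le s_{j+1}(B_L)\|S^Lv\|\to0.$$

\subsection{Step 3. The inclusion $F'\subset F$}
The operator $A(X)$ is bounded below. Apply $\wedge^jA(X)$ to \eqref{rankone}, and compare the result with \eqref{rankone} for $B_{L+1}(X-1)$. We find that $A(X)F'(X)=F'(X-1)$ and
$$\log\frac{\|\wedge^jB_{L+1}(X-1)\|}{\|\wedge^jB_L(X)\|}\to d(X):=\log\|\wedge^jA(X)e(X)\|.$$
The left-hand side lies between $-j\nu$ and $j\log\|A(X)\|$. By dominated convergence, the increments of the sequence $\int\log\|\wedge^jB_L\|$ tend to $\int d$. Hence $\int d=\lambda_1+\dots+\lambda_j$.

By Birkhoff's theorem, the product of the singular values of the map
$$B_L(X):F'(X+L)\to F'(X)$$
equals $e^{(\lambda_1+\dots+\lambda_j+o(1))L}$. The product of the $j-1$ largest of them does not exceed $\|\wedge^{j-1}B_L\|=e^{(\lambda_1+\dots+\lambda_{j-1}+o(1))L}$. So the smallest one is at least $e^{(\lambda_j-o(1))L}$.

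Thus every $v\in F'(X)$ can be written as $B_Lu_L$ with $\|u_L\|\le e^{(-\lambda_j+o(1))L}\|v\|$. Since $\lambda_j>-\sigma$, we have $\|u_L\|=O(e^{\sigma L})$. By \eqref{rec}, $h(t_k+z)v=0$ for all $k$, and $u_L=S^Lv$. Hence $|v_{L+1}|\le e^\nu\|u_L\|=O(e^{\sigma L})$, that is, $v\in F(X)$. \qed

\section{Other results}\label{other}

\subsection{Counterexamples}
All three windows below vanish for $t\le0$, and the formulas refer to $t>0$.

\begin{proposition}\label{examples}
\begin{enumerate}
\item Let $p=\sqrt2\tanh\frac12<1$. The window $\phi(t)=e^{-t}(1-p\sin\pi t)$ belongs to $\cA$ and is positive on $(0,\infty)$, but $(\frac12,1)\notin\Fg(\phi)$.
\item The window $\phi(t)=e^{-t}\sin2\pi t$ belongs to $\cA$, but $(\alpha,1)\notin\Fg(\phi)$ for all $\alpha>\frac12$.
\item Let $\psi(t)=e^{-t-1/t}$ for $t>0$ and $\psi(t)=0$ otherwise. The Schwartz window $\phi(t)=\psi(t)+\psi(t-1)$ is positive on $(0,\infty)$ and analytic there except at $t=1$, but $(\alpha,1)\notin\Fg(\phi)$ for all $\alpha$.
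\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{fiber}, it suffices to find finitely supported sequences $c$ for which the ratio $\sum_{t\in X}|f_c(t)|^2/\|c\|_2^2$ is arbitrarily small on an open set of $X$.

(1) For $c_k=(-1)^k$ we have $f_c(t+1)=-f_c(t)$ and
$$f_c(t)=\frac{e^{-t}}{1-e^{-2}}\Big(1-p\sin\pi t-e^{-1}(1+p\sin\pi t)\Big),\qquad0<t<1.$$
Hence $f_c$ vanishes on $X=\frac14+\frac12\Z$. If we truncate $c$ to $|k|\le N$, the ratio is $O(1/N)$ at $X$, and by continuity also near $X$.

(2) Take $c_0=1$, $c_1=-e^{-1}$ and $c_k=0$ otherwise. Then $f_c=\phi$ on $(0,1)$ and $f_c=0$ elsewhere. So the ratio for $X=x+\alpha\Z$ tends to zero as $x\to\frac12$.

(3) For $c_k=(-1)^k$ we have $f_c\equiv0$, and we truncate as in (1).
\end{proof}

\subsection{Sampling in shift-invariant spaces}
Let $V^2(\phi)=\{f_c:c\in\ell^2(\Z)\}$.

\begin{theorem}
Let $\phi\in\cA$ have no zeros in $(0,1)$, and let $\alpha\in(0,1)$ be irrational. Then the integer shifts of $\phi$ form a Riesz basis of $V^2(\phi)$, and
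$$\sum_{n\in\Z}|f(x+\alpha n)|^2\asymp\|f\|_2^2,\qquad f\in V^2(\phi),\quad x\in\R.$$
\end{theorem}

\begin{proof}
Theorem \ref{main} gives \eqref{samp}. Integrating it over $X\in\T$, we get $\|f_c\|_2\asymp\|c\|_2$.
\end{proof}

\end{document}
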